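\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbf{E}}

\title{Lowering the codegree in the hypergraph P\'osa--Seymour problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pavez-Sign\'e, Sanhueza-Matamala and Stein showed that minimum codegree $(1-(\binom{r-1}{k-1}+\binom{r-2}{k-2})^{-1})n+o(n)$ forces the $j$th power of a tight Hamilton cycle in a $k$-uniform hypergraph, where $r=k+j-1$. We lower this bound for all $k\ge3$ and $j\ge2$: the term $\binom{r-2}{k-2}$ can be multiplied by a constant $\kappa_j<1$ that does not depend on $k$, and $\kappa_j\to0$ as $j\to\infty$.

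For $r\ge100k$ we remove the term completely. In this range we also show that $1-\binom{r-1}{k-1}^{-1}$ is the asymptotic threshold for powers of Hamilton paths with arbitrary prescribed ends.
\end{abstract}

\section{Introduction}

\subsection{Powers of tight Hamilton cycles}

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved the P\'osa--Seymour conjecture for large $n$: an $n$-vertex graph of minimum degree at least $(1-1/r)n$ contains the $(r-1)$th power of a Hamilton cycle. We study the same question for $k$-uniform hypergraphs, or \emph{$k$-graphs}.

The \emph{minimum codegree} $\delta(H)$ of a $k$-graph $H$ is the least number of edges containing a set of $k-1$ vertices. Throughout, $r=k+j-1$. The \emph{$j$th power of a tight cycle} $C^j_{k,n}$ has $n$ cyclically ordered vertices, any $r$ consecutive ones forming a clique. We write
\[
D_1=\binom{r-1}{k-1},\qquad D_2=\binom{r-2}{k-2},\qquad D_3=\binom{r-3}{k-3}.
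\]

R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} showed that codegree $(1/2+o(1))n$ forces $C^1_{k,n}$, and Bedenknecht and Reiher~\cite{BR} showed that $(4/5+o(1))n$ forces $C^2_{3,n}$. Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} extended both results by proving that
\begin{equation}\label{eq:PSS}
\delta(H)\ge\Big(1-\frac1{D_1+D_2}+o(1)\Big)n
\end{equation}
forces $C^j_{k,n}$ for all $j$ and $k$. The term $D_1$ counts the conditions on a vertex that extends a path by one step. The term $D_2$ pays for connections, as it allows two overlapping cliques to be extended by the same vertex.

The bound \eqref{eq:PSS} is asymptotically sharp when $k=2$ or $j=1$, and~\cite{PSS} leaves its sharpness open otherwise. The only improvement in the literature known to us is that of Bandyopadhyay, Lo and Mycroft~\cite{BLM}, who replaced $4/5$ by $7/9$ for $C^2_{3,n}$.

Our first theorem shows that \eqref{eq:PSS} is sharp in no further case, and that the price of connections becomes negligible as the power grows, whatever the uniformity.

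\begin{theorem}\label{thm:main}
There are constants $\kappa_2,\kappa_3,\dotsc\in[0,1)$ with $\kappa_j\to0$ such that the following holds. For all $j\ge2$, $k\ge3$ and $\alpha>0$ there is $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with
\[
\delta(H)\ge\Big(1-\frac1{D_1+\kappa_jD_2}+\alpha\Big)n
\]
contains $C^j_{k,n}$.
\end{theorem}

Since $D_2/D_1=(k-1)/(r-1)$, the gain is largest when $k$ is large compared with $j$. There the allowed codegree deficit grows by a factor that tends to $2$ as $j\to\infty$. For squares, where \eqref{eq:PSS} reads $1-1/(2k-1)$, we improve the leading constant.

\begin{corollary}
There is $c>0$ such that, for every $k\ge3$ and all large $n$, every $n$-vertex $k$-graph $H$ with $\delta(H)\ge\big(1-\frac1{(2-c)k}\big)n$ contains the square of a tight Hamilton cycle.
\end{corollary}

\subsection{Paths with prescribed ends}

Let $\mathbf a$ and $\mathbf b$ be disjoint ordered cliques on $r-1$ vertices. A \emph{$j$th power of a Hamilton path from $\mathbf a$ to $\mathbf b$} is an ordering of $V(H)$ that starts with $\mathbf a$, ends with $\mathbf b$, and in which any $r$ consecutive vertices form a clique.

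\begin{theorem}\label{thm:paths}
For all $k\ge3$, $r\ge100k$ and $\alpha>0$ there is $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with
\[
\delta(H)\ge\Big(1-\frac1{D_1}+\alpha\Big)n
\]
contains $C^j_{k,n}$. Moreover, $H$ contains a $j$th power of a Hamilton path between any two disjoint ordered cliques on $r-1$ vertices.
\end{theorem}

The constant $1-1/D_1$ is best possible for the second assertion. In a complete $k$-graph, fix an $(r-1)$-set $P$ and split the other vertices into $D_1$ almost equal parts $V_U$, indexed by the $(k-1)$-subsets $U$ of $P$. Delete the edges $U\cup\{v\}$ with $v\in V_U$. The codegree is then $(1-1/D_1)n-O(1)$, and the clique $P$ lies in no larger clique.

\subsection{Clique tilings and the remaining gap}

If $r$ divides $n$, then $C^j_{k,n}$ contains a perfect tiling by cliques of order $r$, so our bounds also apply to such tilings. For tilings, Lo and Markstr\"om~\cite{LM} obtained the constant $1-1/D_1$ in a range where $r/k$ is not too small. More is known for fixed $k$ and $r\to\infty$. Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} gained a power of $\log r$, and the tiling threshold is $1-\Theta_k(\log r/r^{k-1})$ by~\cite{Ind}, with the lower bound coming from Lo and Zhao~\cite{LZ}. So we do not claim that $1-1/D_1$ is the threshold for cycles.

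A natural goal is to replace $D_1+D_2$ by $D_1+1$ for all $r\ge k\ge2$. This would give the sharp constants for $k=2$ and for $j=1$, as well as the constant $3/4$ conjectured in~\cite{BLM} for $C^2_{3,n}$. We reach this goal for $r\ge100k$, and we reach it up to a factor $1+o(1)$ as $j\to\infty$, uniformly in $k$. We do not prove it in general. For small $j$ our $\kappa_j$ is close to $1$, and for $C^2_{3,n}$ our bound is weaker than that of~\cite{BLM}.

\section{Proof overview}

Let $K_r(H)$ be the $r$-graph of $r$-vertex cliques in $H$. By a theorem of Lang and Sanhueza-Matamala~\cite{LS}, it is enough to find a tight component of $K_r(H)$ that contains most edges, has a perfect fractional matching and is aperiodic. Following~\cite{BLM}, we view the components as colours. We treat three ranges.

\begin{enumerate}
\item \emph{All parameters} (Section~\ref{sec:all}). If two colours meet just below the bound \eqref{eq:PSS}, then the non-neighbourhoods of nearby sets must overlap. The overlap saves enough to connect the two colours.

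\item \emph{The range $r\ge100k$} (Section~\ref{sec:swap}). We take a clique on $r-2$ vertices at which two colours meet and whose neighbourhood is as large as possible. Swapping one vertex enlarges the neighbourhood, which is a contradiction.

\item \emph{Large $r$ with $k$ linear in $r$} (Sections~\ref{sec:slow} and~\ref{sec:giant}). Here we do not show that $K_r(H)$ is connected. A counting argument shows that the boundary between colours is sparse under every slowly varying measure. An isoperimetric lemma then yields one giant colour.
\end{enumerate}

\section{Tools}\label{sec:tools}

\subsection{Notation}

We write $T+v$ and $T-v$ for $T\cup\{v\}$ and $T\setminus\{v\}$. A \emph{$t$-clique} is a $t$-set all of whose $k$-subsets are edges. In hierarchies, $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

In Sections~\ref{sec:tools}--\ref{sec:swap} and~\ref{sec:giant} we have $r>k\ge3$, $M\ge D_1$ and $\alpha>0$, and $H$ is a $k$-graph on a set $V$ of $n$ vertices with
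\begin{equation}\label{eq:deg}
\delta(H)\ge(1-1/M+\alpha)n,
\end{equation}
where $n$ is large in terms of all other parameters. The \emph{measure} of $X\subseteq V$ is $\mu(X)=M|X|/n$. For a $(k-1)$-set $U$, let $B(U)$ be the set of all $v$ such that $U+v$ is not an edge; thus $U\subseteq B(U)$. By \eqref{eq:deg}, for every integer $q\ge1$,
\begin{equation}\label{eq:union}
\text{a union of at most $q$ sets $B(U)$ and at most $2r$ vertices has measure less than $q$.}
\end{equation}

For a clique $T$, let $N(T)$ be the set of $v\notin T$ such that $T+v$ is a clique. If $|T|\le r-1$, then $\mu(N(T))>M-D_1$. The \emph{link} $L_S$ of an $(r-2)$-clique $S$ is the graph on $N(S)$ in which $xy$ is an edge if $S+x+y$ is an $r$-clique. In $L_S$, the non-neighbours of a vertex, itself included, have measure less than $D_2$.

\subsection{Good components}

The \emph{tight components} of an $r$-graph are the classes of the equivalence relation on its edges generated by sharing $r-1$ vertices. A \emph{tight walk} is a sequence of vertices in which any $r$ consecutive ones form an edge. In a \emph{closed} tight walk this holds cyclically, and its \emph{order} is the length of the sequence.

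A \emph{Hamilton framework} for a family of $s$-vertex $r$-graphs assigns to each member $J$ a spanning tight component $F(J)$ that has a perfect fractional matching and a closed tight walk of order $1\bmod r$. In addition, $F(J)\cup F(J')$ must be tightly connected whenever $J$ and $J'$ are obtained from one $(s+1)$-vertex $r$-graph by deleting different vertices.

\begin{theorem}[{Lang and Sanhueza-Matamala~\cite[Theorem 1.1]{LS}}]\label{thm:LS}
Let $r\ge k\ge2$ and $\theta\in[0,1]$. Suppose that, for all $\alpha>0$ and all large $s$, the $r$-graphs $K_r(G)$, where $G$ is an $s$-vertex $k$-graph with $\delta(G)\ge(\theta+\alpha)s$, have a Hamilton framework. Then, for all $\alpha>0$ and all large $n$, every $n$-vertex $k$-graph $H$ with $\delta(H)\ge(\theta+\alpha)n$ contains $C^{r-k+1}_{k,n}$.
\end{theorem}

Call a tight component of $K_r(H)$ \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
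\item it contains at least two thirds of the edges of $K_r(H)$,
\item it has a perfect fractional matching covering $V$, and
\item it has a closed tight walk of order $1\bmod r$.
\end{enumerate}
Call $M\ge D_1$ \emph{admissible} for $(r,k)$ if, for all $\alpha>0$ and all large $n$, condition \eqref{eq:deg} forces a good component. Any number larger than an admissible one is admissible.

\begin{corollary}\label{cor:good}
If $M$ is admissible and $n$ is large, then \eqref{eq:deg} implies $C^j_{k,n}\subseteq H$.
\end{corollary}

\begin{proof}
We check that the good components form a Hamilton framework. Let $J$ and $J'$ be $s$-vertex clique graphs as in the definition, and let $J_0$ be their common subgraph on $s-1$ vertices. Choosing vertices greedily shows that $J$ and $J'$ have $\Omega(s^r)$ edges, of which at most $s^{r-1}$ lie outside $J_0$. By (G1), each of the two good components contains more than half of the edges of $J_0$, so they share an edge.
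\end{proof}

\subsection{Pure cliques}

We call the tight components of $K_r(H)$ \emph{colours}. An $(r-1)$-clique lies in some $r$-clique, and all such $r$-cliques have the same colour, which we also give to the $(r-1)$-clique.

Fix $\zeta\ge0$ with $2\zeta\le1-D_1/M$. All cliques on $r-1$ or $r$ vertices are \emph{pure}. An $(r-2)$-clique $S$ is \emph{pure} if all $(r-1)$-cliques containing it have the same colour; this holds, for example, if $L_S$ is connected. A smaller clique $T$ is \emph{pure} if $T+v$ is pure for all but at most $\zeta n$ vertices $v\in N(T)$.

\begin{lemma}\label{lem:pure}
The colouring extends to all pure cliques in such a way that $T$ and $T+v$ have the same colour whenever both are pure. In particular, if all $(r-2)$-cliques are pure, then there is only one colour.
\end{lemma}

\begin{proof}
We colour the pure $t$-cliques by downward induction, and prove at the same time that
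\begin{itemize}
\item[$(*_t)$] two pure $t$-cliques whose union is a $(t+1)$-clique have the same colour.
\end{itemize}
The case $t=r-2$ is clear. Let $t\le r-3$, and let $T$ be a pure $t$-clique. As $|N(T)|>\zeta n$, some extension $T+x$ is pure. Suppose that $T+y$ is pure too. The number of $(k-1)$-sets contained in $T+x$ or in $T+y$ is at most $\binom{r-3}{k-1}+2\binom{r-3}{k-2}\le D_1$. So $N(T+x)\cap N(T+y)$ has more than $\zeta n$ elements, and contains some $w$ with $T+w$ pure. By $(*_{t+1})$, the cliques $T+x$, $T+w$ and $T+y$ have the same colour. We give this colour to $T$.

For $T,T'$ as in $(*_t)$ we have $|N(T\cup T')|>2\zeta n$. Choose $w$ in this set with $T+w$ and $T'+w$ pure, and apply $(*_{t+1})$. Finally, if all $(r-2)$-cliques are pure, then so are all cliques, and they all have the colour of the empty set.
\end{proof}

\subsection{Exchanging vertices}

A \emph{move} changes one entry of an ordered $r$-clique so that the result is again an ordered $r$-clique. The permutations of an $r$-clique $K$ that can be realised by sequences of moves form a group; groups of this kind also appear in work of Sankar~\cite{San}. Call $x,y\in K$ \emph{exchangeable} if their transposition is in this group. This is an equivalence relation on $K$. A move conjugates the group, so it preserves the relation, with the new vertex taking the place of the old one. In particular, the class sizes depend only on the colour of $K$. Call a colour \emph{flexible} if there is just one class.

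\begin{lemma}\label{lem:flex}
\begin{enumerate}
\item Two vertices $x,y$ of an $r$-clique $K$ are exchangeable if they lie in a non-bipartite component of $L_{K-x-y}$. This holds if $N(K-x)\cap N(K-y)\ne\emptyset$.
\item If $P$ is an $(r-1)$-clique with $\mu(N(P))>D_2$, then its colour is flexible.
\item A flexible colour satisfies \textup{(G3)}, and any two of its ordered $r$-cliques are linked by moves.
\end{enumerate}
\end{lemma}

\begin{proof}
The bipartite double cover of a connected non-bipartite graph is connected. So $(x,y)$ can be turned into $(y,x)$ by changing one end of an edge at a time. A vertex of $N(K-x)\cap N(K-y)$ forms a triangle with $x$ and $y$. This proves (i).

For (ii), let $K=P+x$ and $z\in P$. The neighbourhood $N(P)$ of $z$ in $L_{P-z}$ has measure more than $D_2$, so it contains a neighbour of $x$. By (i), $x$ and $z$ are exchangeable.

For (iii), the group is the full symmetric group, which gives the second claim. Writing down a sequence of ordered cliques linked by moves, one after another, gives a tight walk. Do this from $(x_2,\dots,x_r,x_1)$ to $(x_1,\dots,x_r)$ and append $x_1$. The result is a closed tight walk of order $1\bmod r$.
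\end{proof}

\subsection{Fractional matchings}

By Farkas' lemma, a colour $F$ satisfies (G2) if
\begin{equation}\label{eq:farkas}
\text{for every $z\colon V\to\mathbb R$ there is $K\in F$ with }z(K)\le\frac rn\,z(V),
\end{equation}
where $z(X)=\sum_{v\in X}z(v)$. Give the vertices \emph{ranks} $1,\dots,n$ in increasing order of $z$. Then $K$ satisfies the inequality in \eqref{eq:farkas} provided that
\begin{equation}\label{eq:rank}
\text{for each $i\in[r]$, at least $i$ vertices of $K$ have rank at most $(i-1)n/r+1$.}
\end{equation}
Indeed, the $i$th smallest value of $z$ on $K$ is then at most the average of the quantile function of $z$ over $((i-1)/r,i/r]$.

The \emph{greedy clique} $v_1,\dots,v_r$ is formed by letting $v_i$ be the vertex of least rank in $N(\{v_1,\dots,v_{i-1}\})$. Thus $v_1$ has rank $1$. Since $k\ge3$, we have $\binom{t}{k-1}\le(\frac t{r-1})^2D_1$ for $t\le r-1$, and so
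\begin{equation}\label{eq:greedy}
\operatorname{rank}(v_i)\le n\cdot\max\Big\{\Big(\frac{i-1}{r-1}\Big)^2\frac{D_1}M,\ \frac1r\Big\}.
\end{equation}

\section{An improvement for all parameters}\label{sec:all}

From now on let $g=D_2-D_3=\binom{r-3}{k-2}$. Both $g$ and $D_3$ are positive.

\begin{proposition}\label{prop:all}
Let $r>k\ge3$ and $\tau=\min\{D_3,\ g^2/(D_2+2g)\}$. Then $M=D_1+D_2-\tau$ is admissible.
\end{proposition}

\begin{proof}
Put $\xi=D_2-\tau$, and note that $\tau\le g/3$ and $\xi\ge g$. In every link, each neighbourhood has measure more than $\xi$.

Fix an $(r-3)$-clique $T$. For $x\in N(T)$, let $B_x$ be the union of the sets $B(U+x)$ over the $(k-2)$-subsets $U$ of $T$. Then $\mu(B_x)<g$. For distinct $x,y\in N(T)$, the set $T+x+y$ is a clique if and only if $y\notin B_x$, and we then call $x$ and $y$ \emph{compatible}. Call a triple \emph{full} if it extends $T$ to an $r$-clique. By \eqref{eq:union},
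\begin{equation}\label{eq:full}
\parbox{0.82\linewidth}{if $x,y$ are compatible, then the vertices that are compatible with both but do not form a full triple with them have measure less than $D_3$.}
\end{equation}

\emph{Disconnected links.} Suppose that $L_{T+z}$ is disconnected, and let $x$ be any of its vertices. Let $A=N(T+z+x)$, and let $C$ be a component of $L_{T+z}$ not containing $x$. Both sets have measure more than $\xi$. By \eqref{eq:full}, the set $C'=C\cap B_x$ has measure more than $\xi-D_3=g-\tau$, and each $u\in C'$ satisfies $\mu(A\setminus B_u)<D_3$. By averaging, some $a\in A$ has
\[
\mu(B_x\cap B_a)\ge\mu(C')\Big(1-\frac{D_3}{\mu(A)}\Big)>\frac{(g-\tau)^2}{D_2-\tau}\ge\tau,
\]
where the last step uses $g^2\ge\tau(D_2+2g)$. This overlap improves the union bound to
\begin{equation}\label{eq:thick}
\mu(N(T+x+a))>M-D_1+\tau=D_2 .
\end{equation}
So $a$ has a common neighbour with every vertex of $L_{T+x}$. Hence $L_{T+x}$ is connected and $T+x$ is pure.

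As $\mu(C)>g$, some $y\in C$ is compatible with $x$. By the same argument $T+y$ is pure. Therefore $T+z+x$, $T+x+y$ and $T+z+y$ have the same colour. Since $x$ and $C$ were arbitrary, $T+z$ is pure. Thus every $(r-2)$-clique is pure, and Lemma~\ref{lem:pure} with $\zeta=0$ shows that there is only one colour. This gives (G1).

\emph{Flexibility.} If some link is disconnected, then \eqref{eq:thick} and Lemma~\ref{lem:flex}(ii) show that the colour is flexible. So assume that all links are connected. Let $K=T+x+y+z$ be an $r$-clique. We show that $x$ and $y$ are exchangeable. By Lemma~\ref{lem:flex}(i) we may assume that $L_{T+z}$ is bipartite, with sides $X\ni x$ and $Y\ni y$. Each side has measure between $\xi$ and $D_2$.

Since $\mu(Y)>g$, there are compatible $y_1,y_2\in Y$. Their common neighbourhood in $X$ has measure more than $2\xi-D_2\ge D_3$. By \eqref{eq:full} it contains a vertex $x_1$ such that $x_1y_1y_2$ is full. The triples $zx_1y_1$ and $zx_1y_2$ are full as well, so $z$ and $y_1$ are exchangeable in $T+z+x_1+y_1$. Moves inside $L_{T+z}$ take $(x_1,y_1)$ to $(x,y)$, so $z$ and $y$ are exchangeable in $K$. By symmetry so are $z$ and $x$, and hence $x$ and $y$. This gives (G3).

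Finally, $M\ge D_1+\frac23D_2\ge\frac r{r-1}D_1$. By \eqref{eq:greedy}, the greedy clique satisfies \eqref{eq:rank}, which gives (G2).
\end{proof}

\section{Cliques much larger than the uniformity}\label{sec:swap}

In this section $k\ge3$, $r\ge100k$ and $M=D_1$. Then
\[
D_1>100D_2,\qquad D_2\ge100D_3,\qquad \binom{r-2}{k-3}\le\frac{D_2}2 .
\]

\begin{lemma}[Swapping lemma]\label{lem:swap}
Let $S$ be an $(r-2)$-clique with $\mu(N(S))\le\frac52D_2$, let $v\in S$, and let $A\subseteq V$ have measure at most $20D_2$. Then there are $z\in S-v$ and $u\notin S\cup A$ such that $S-z+u$ is a clique and
\[
\mu(N(S-z+u))\ge\mu(N(S))+D_2/5 .
\]
\end{lemma}

\begin{proof}
The set $S$ has $D_1-D_2$ subsets $U$ of size $k-1$. Let $W$ consist of the vertices $u$ that lie in $B(U)$ for exactly one of them, which we call $U(u)$. Then $W$ is disjoint from $S$ and from $N(S)$, and
\[
\mu(W)\ge2\big(D_1-\tfrac52D_2\big)-(D_1-D_2)=D_1-4D_2 .
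\]
For $z\in S$ let $W_z=\{u\in W:z\in U(u)\}$, so that $\mu(W_z)<g$. As $(r-2)g=(k-1)(D_1-D_2)$, we have
\[
\sum_{z\in S}\big(g-\mu(W_z)\big)\le3(k-1)D_2 .
\]
Call $z$ \emph{poor} if $\mu(W_z)<g-D_2/8$. At most $24(k-1)$ vertices are poor. Hence the vertices $u\in W$ for which at least half of $U(u)$ is poor have measure at most $48D_2$.

For $u\notin S$, let $B_u$ be the union of the sets $B(U+u)$ over the $(k-2)$-subsets $U$ of $S$. Then $\mu(B_u)<D_2$, and for $u,w\notin S$ we have $w\in B_u$ if and only if $u\in B_w$. By double counting, the vertices $u\in W$ with $\mu(B_u\cap N(S))>D_2/8$ have measure at most $8\mu(N(S))\le20D_2$.

Since $4+48+20+20+1<100$, we can choose $u\in W\setminus(A\cup W_v)$ outside both exceptional sets. As $k\ge3$, the set $U(u)$ contains two vertices $z,z'$ that are not poor, and neither is $v$. We have $\mu(W_z\cap W_{z'})\le\binom{r-4}{k-3}\le D_3$, so
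\[
\mu(W_z\cap B_u)+\mu(W_{z'}\cap B_u)\le D_2+D_3 .
\]
We may assume that the first term is the smaller one. Now $S-z+u$ is a clique, and $N(S-z+u)$ contains $(N(S)\cup W_z)\setminus B_u$. The gain in measure is therefore at least
\[
\Big(g-\frac{D_2}8\Big)-\frac{D_2+D_3}2-\frac{D_2}8=\frac{D_2}4-\frac{3D_3}2\ge\frac{D_2}5 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:swap}
There is only one colour, and it is flexible and good. In particular, $D_1$ is admissible. Moreover, every vertex lies in an $(r+1)$-clique.
\end{proposition}

\begin{proof}
\emph{One colour.} Suppose that some $(r-2)$-clique is not pure, and choose such a clique $S$ with $\mu(N(S))$ maximal. Since $L_S$ is disconnected, $\mu(N(S))\le2D_2$. Let $K,K'\supseteq S$ be $r$-cliques of different colours. Let $A$ be the union of the sets $B(U)$ with $U\not\subseteq S$ and $U$ contained in $K$ or in $K'$. Then $\mu(A)\le4D_2+2\binom{r-2}{k-3}\le5D_2$.

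Take $z$ and $u$ from Lemma~\ref{lem:swap}. Then $K-z+u$ and $K'-z+u$ are $r$-cliques with the same colours as $K$ and $K'$. So $S-z+u$ is not pure, which contradicts the choice of $S$. By Lemma~\ref{lem:pure} there is only one colour.

\emph{Larger cliques.} Given $v$, start from any $(r-2)$-clique containing $v$ and apply Lemma~\ref{lem:swap} repeatedly. We reach an $(r-2)$-clique $S\ni v$ with $\mu(N(S))>\frac52D_2\ge2D_2+\binom{r-2}{k-3}$. By \eqref{eq:union}, $S$ extends greedily by three vertices to an $(r+1)$-clique. Lemma~\ref{lem:flex}(i) now shows that the colour is flexible.

\emph{The fractional matching.} Fix a ranking of $V$, and let $S=\{v_1,\dots,v_{r-2}\}$ be the start of the greedy clique. Then $\mu(N(S))>D_2$. Let $A$ be the set of vertices of rank more than $(r-20)n/r+1$. Since $D_1/r<D_2/2$, we have $\mu(A)\le10D_2$. At most five applications of Lemma~\ref{lem:swap} with $v=v_1$ produce a clique $S'$ with $\mu(N(S'))>2D_2$.

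The vertices of $N(S')$ of rank at most $(r-2)n/r+1$ have measure more than $D_2$, so they span an edge $xy$ of $L_{S'}$. We check \eqref{eq:rank} for $K=S'+x+y$. For $i=1$ it holds because $v_1\in K$. For $i\ge r-19$ it follows from \eqref{eq:greedy} and the choice of $A$, $x$ and $y$. For $2\le i\le r-20$, at least $i$ of $v_1,\dots,v_{i+5}$ lie in $K$, so by \eqref{eq:greedy} it suffices that
\[
\Big(\frac{i+4}{r-1}\Big)^2\le\frac{i-1}r .
\]
As $r\ge300$, this holds for $i=2$ and $i=r-20$, and by convexity it holds in between.
\end{proof}

\section{Slow weights}\label{sec:slow}

This section does not involve hypergraphs. Let $V$ be a set of size $n$. Call $x\in V^m$ \emph{proper} if its entries are distinct, and let $x^{i,v}$ be $x$ with its $i$th entry replaced by $v$. A \emph{step} takes $x$ to $x^{i,v}$, where $i\in[m]$ and $v\in V$ are chosen uniformly.

A weight $\omega\colon V^m\to[0,\infty)$ is \emph{$\eta$-slow} if
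\[
\Ex_{i,v}\big(\omega(x)-\omega(x^{i,v})\big)_+\le\eta\,\omega(x)\qquad\text{for every }x\in V^m .
\]
For $\phi\ge0$, let $\|\phi\|_\eta$ be the supremum of $\langle\omega,\phi\rangle=\sum_x\omega(x)\phi(x)$ over all $\eta$-slow probability distributions $\omega$. This quantity is subadditive in $\phi$ and increasing in $\eta$. We identify a set with its indicator function.

Given a random set $R\subseteq[m]$, let $P\phi(x)=\Ex\,\phi(y)$, where $y$ is obtained from $x$ by resampling the entries in $R$ uniformly and independently. Such a \emph{resampling operator} $P$ is self-adjoint. We write $P_t$ when $R$ contains each index independently with probability $t/m$.

The proof of (iii) below uses the entropy argument of Impagliazzo, Moore and Russell~\cite{IMR}.

\begin{lemma}\label{lem:slow}
\begin{enumerate}
\item The product of an $\eta$-slow and an $\eta'$-slow weight is $(\eta+\eta')$-slow.
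\item If $\omega$ is $\eta$-slow and $P$ is a resampling operator, then $P\omega$ is $\eta$-slow. Hence $\|P\phi\|_\eta\le\|\phi\|_\eta$.
\item If $0\le\phi\le1$ and $0<\sigma<1$, then $\max\{P_t\phi,\sigma\}$ is $\sqrt{2\log(1/\sigma)/t}$-slow.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $(1-ab)_+\le(1-a)_++(1-b)_+$ for $a,b\ge0$. For (ii), note that
\[
P\omega(x)-P\omega(x^{i,v})=\Ex\big[\mathbf 1_{i\notin R}\,\big(\omega(y)-\omega(y^{i,v})\big)\big],
\]
take positive parts, and average over $i$ and $v$.

For (iii), let $u=P_t\phi$ and $p=t/m$. We need only consider $x$ with $u(x)>\sigma$. The tuple $y$ is determined by independent variables $\xi_i\in V\cup\{*\}$, where $*$ means that entry $i$ is kept. Tilt their joint law by the density $\phi(y)/u(x)$. The tilted law has relative entropy at most $\log(1/\sigma)$ with respect to the original one. As the original law is a product, the relative entropies of the marginals sum to at most $\log(1/\sigma)$.

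Put $a_{i,v}=\Ex[\phi(y)\mid\xi_i=v]/u(x)$. Since $a\log a-a+1\ge\frac12(1-a)_+^2$ for $a\ge0$, the $i$th marginal contributes at least $\frac p2\Ex_v(1-a_{i,v})_+^2$. By Cauchy--Schwarz,
\[
\Ex_{i,v}(1-a_{i,v})_+\le\sqrt{2\log(1/\sigma)/t}.
\]
Finally, $u(x^{i,v})/u(x)=(1-p)a_{i,v}+p\,\Ex_wa_{i,w}$, so the claim follows by convexity.
\end{proof}

The next lemma says that a set which is easy to leave and hard to enter has small norm.

\begin{lemma}\label{lem:drift}
Let $Z\subseteq V^m$ and $q\in\{1,2\}$, and let some walks of $q$ steps be marked. Suppose that a random walk of $q$ steps from any point of $Z$ is marked with probability at least $a>q\eta$. Suppose also that, from any point of $V^m$, its reverse is marked with probability at most $b$. Then $\|Z\|_\eta\le b/(a-q\eta)$.
\end{lemma}

\begin{proof}
Let $\omega$ be an $\eta$-slow distribution. For $c\ge0$, one step from $y$ to $y'$ satisfies $\Ex\min\{c,\omega(y')\}\ge(1-\eta)\min\{c,\omega(y)\}$. So the end $x'$ of a walk from $x$ satisfies $\Ex\min\{\omega(x),\omega(x')\}\ge(1-q\eta)\omega(x)$. For $x\in Z$ this gives
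\[
\Ex[\omega(x')\mathbf 1_{\text{marked}}]\ge(a-q\eta)\omega(x).
\]
Sum over $x\in Z$. A walk is as likely as its reverse, so the left-hand sides sum to at most $b$.
\end{proof}

For a function $f$ on $V^m$, let $\partial_{i,v}f$ be the set of $x$ such that $x$ and $x^{i,v}$ are proper and $f(x)\ne f(x^{i,v})$. We now show that a function whose boundary is small under all slow weights is almost constant. The proof corrects $f$ by majority votes at increasing scales, in the spirit of the sparse-error arguments of Toom and G\'acs (see~\cite{Gacs}).

\begin{lemma}[Isoperimetric lemma]\label{lem:iso}
Let $1/n\ll1/m\ll\sigma\ll\eta<1$. Let $f$ be a function on $V^m$ with $\|\partial_{i,v}f\|_{2\eta}\le\sigma$ for all $i$ and $v$. Then there is a value $c$ such that
\[
\|\{x\text{ proper}:f(x)\ne c\}\|_\eta\le\eta/10 .
\]
\end{lemma}

\begin{proof}
We first analyse one round of correction. Let $10^6\le t\le m$, put $\varepsilon(t)=\sqrt{6\log t/t}$, and let $\eta'\ge\varepsilon(t)$. Suppose that a function $e$ satisfies $\|\partial_{i,v}e\|_{\eta'}\le t^{-3}$ for all $i,v$. Let $e'(x)$ be a most likely value of $e(y)$, where $y$ is obtained from $x$ as in $P_t$, with ties broken by a fixed rule. We claim that
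\begin{align}
\|\{x\text{ proper}:e'(x)\ne e(x)\}\|_{\eta'}&\le3t^{-2},\label{eq:close}\\
\|\partial_{i,v}e'\|_{\eta'-\varepsilon(t)}&\le(2t)^{-3}\quad\text{for all }i,v.\label{eq:shrink}
\end{align}
Below, $o(1)$ refers to $n\to\infty$. Resampling entries of a proper tuple gives a proper tuple with probability $1-o(1)$.

If $x$ is proper and $e'(x)\ne e(x)$, then $\Pr[e(y)\ne e(x)]\ge1/2$. Pass from $x$ to $y$ one entry at a time. If $P^{(l)}$ is the version of $P_t$ that acts only on the first $l-1$ entries, then
\[
\Pr[e(y)\ne e(x)]\le\frac tm\sum_{l=1}^m\Ex_w\big(P^{(l)}\partial_{l,w}e\big)(x)+o(1).
\]
The main term is thus at least $1/3$ at $x$, and by Lemma~\ref{lem:slow}(ii) it has norm at most $t\cdot t^{-3}$. This proves \eqref{eq:close}.

For \eqref{eq:shrink}, fix $i$ and $v$, and put
\[
\bar\partial e=\Ex_{l,w}\partial_{l,w}e,\qquad\phi=\tfrac12(\bar\partial e+\partial_{i,v}e),\qquad u=P_t\phi .
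\]
Suppose that $x$ and $x^{i,v}$ are proper and that $u(x)<1/(100t)$. Let $\tilde y$ be an independent copy of $y$, and pass from $y$ to $\tilde y$ one entry at a time. Each intermediate tuple has the law of $y$, and entry $l$ changes only if it was resampled in $y$ or in $\tilde y$. Hence
\[
\Pr[e(y)\ne e(\tilde y)]\le2t\,(P_t\bar\partial e)(x)+o(1)<1/20 .
\]
So $e(y)=e'(x)$ with probability more than $19/20$. Applying the same resampling to $x^{i,v}$ gives either $y$ or $y^{i,v}$, and $\Pr[e(y)\ne e(y^{i,v})]\le2u(x)+o(1)<1/20$. Therefore $e'(x^{i,v})=e'(x)$. We have shown that $\partial_{i,v}e'\le(100tu)^2$ pointwise.

Let $\omega$ be an $(\eta'-\varepsilon(t))$-slow distribution. By Lemma~\ref{lem:slow}, the weight $\omega'=\omega\cdot\max\{u,t^{-3}\}$ is $\eta'$-slow, and so is $P_t\omega'$. The total mass of $\omega'$ is at most $\langle\omega,u\rangle+t^{-3}\le2t^{-3}$. Consequently
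\[
\langle\omega,u^2\rangle\le\langle\omega',P_t\phi\rangle=\langle P_t\omega',\phi\rangle\le2t^{-6}.
\]
Thus $\langle\omega,\partial_{i,v}e'\rangle\le2\cdot10^4t^{-4}\le(2t)^{-3}$, which proves \eqref{eq:shrink}.

Now choose $t^*\ge10^6$, depending only on $\eta$, so that every $t_0\ge t^*$ satisfies
\[
\sum_{l\ge0}\varepsilon(2^lt_0)\le\eta\qquad\text{and}\qquad\sum_{l\ge0}3(2^lt_0)^{-2}\le\eta/10 .
\]
We may assume that $\sigma\le(2t^*)^{-3}$ and $m\ge t^*$. Pick a real $t_0\in[t^*,2t^*)$ such that $m/t_0$ is a power of $2$. Starting from $f$ and $\eta'=2\eta$, perform rounds with $t=t_0,2t_0,\dots,m$. By \eqref{eq:shrink} the hypothesis holds in every round, with $\eta'\ge\eta$. The last round resamples every entry, so it produces a constant function. Summing \eqref{eq:close} over the rounds completes the proof.
\end{proof}

\section{A giant component}\label{sec:giant}

We return to the $k$-graph $H$. For $p\le r/2$, fix disjoint $p$-subsets $I_1,I_2$ of $[r]$. Let $X_a$ be the size of the intersection of $I_a$ with a uniformly random $j$-subset of $[r]$, the same subset for $a=1,2$. Define
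\[
\Phi(p)=\frac{\Ex\max\{X_1,X_2\}}{\Ex X_1}.
\]
We have $\Ex X_1=pj/r$ and $\Ex(X_1-X_2)^2\le2pj/r$. Since $j\ge2$, we also have $\Ex\min\{X_1,X_2\}\ge2p^2/r^2$. Hence
\begin{equation}\label{eq:Phi}
\Phi(p)\le1+\sqrt{\frac r{2pj}}\qquad\text{and}\qquad\Phi(p)\le2-\frac{2p}{rj}.
\end{equation}

The following count is a weighted relative of arguments in~\cite{BLM,LM}.

\begin{lemma}\label{lem:count}
Let $Q$ be a set of $r$ vertices, and let $I_1,I_2\subseteq Q$ be disjoint $p$-sets such that $Q-x$ is a clique for all $x\in I_1\cup I_2$. If $N(Q-x)\cap N(Q-y)=\emptyset$ for all $x\in I_1$ and $y\in I_2$, then $M\le\Phi(p)D_1$.
\end{lemma}

\begin{proof}
For each $v\in V$ there is $a\in\{1,2\}$ such that $v\notin N(Q-x)$ for all $x\in I_a$. Each such $x$ is avoided by some $(k-1)$-set $U\subseteq Q$ with $v\in B(U)$. Therefore
\[
\sum_{U:\,v\in B(U)}\max\{|I_1\setminus U|,|I_2\setminus U|\}\ge p .
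\]
Sum over $v$ and use $\mu(B(U))<1$. As $Q\setminus U$ ranges over the $j$-subsets of $Q$, we get $Mp\le\binom r{k-1}\Ex\max\{X_1,X_2\}$. The lemma follows because $\binom r{k-1}\Ex X_1=pD_1$.
\end{proof}

\begin{proposition}\label{prop:giant}
Let $1/r\ll\beta\ll\gamma\le1/2$, let $\gamma r\le k<r$, and put $p=\lceil\beta r\rceil$. If $M\ge(1+\gamma)D_1$ and $M>\Phi(p)D_1$, then $M$ is admissible.
\end{proposition}

\begin{proof}
Choose further constants with
\[
1/r\ll\beta\ll1/h\ll\sigma\ll\eta\ll\gamma,
\]
and put $m=r-h$. Every clique on at most $r-1$ vertices has more than $2\gamma n/3$ extensions. We define pure cliques with $\zeta=\gamma/3$ and colour them by Lemma~\ref{lem:pure}. Each pure clique on at most $r-1$ vertices then has at least $\zeta n$ pure extensions.

Since $k-1\ge\gamma r/2$, we have
\begin{equation}\label{eq:decay}
\binom{r-1-i}{k-1}\le(1-\gamma/2)^iD_1\qquad\text{for }0\le i\le r-1 .
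\end{equation}
So a uniformly random element of $V^r$ is an ordered $r$-clique with probability at least
\[
\rho:=\frac12\prod_{i\ge0}\Big(1-\frac{(1-\gamma/2)^i}{1+\gamma}\Big)>0 .
\]
This number depends only on $\gamma$, so we may assume that $\eta\le\rho/3$.

\medskip\noindent\emph{Step 1: Few faces of an $r$-set disagree.}
We claim that, for every $r$-set $Q$, at most $6pr$ ordered pairs $(x,y)$ of its vertices are such that $Q-x$ and $Q-y$ are cliques of different colours.

Partition the vertices $x$ for which $Q-x$ is a clique according to the colour of $Q-x$. It suffices to show that fewer than $3p$ of them lie outside a largest class. Otherwise the classes can be split into two groups with at least $p$ vertices each: take the largest class alone if it has size at least $p$, and if not, add classes until their union first reaches size $p$. If $Q-x$ and $Q-y$ have different colours, then $N(Q-x)\cap N(Q-y)=\emptyset$. So Lemma~\ref{lem:count} gives $M\le\Phi(p)D_1$, a contradiction.

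\medskip\noindent\emph{Step 2: Impure cliques are sparse.}
Let $Z_t\subseteq V^t$ be the set of ordered $t$-cliques that are not pure. We first apply Lemma~\ref{lem:drift} to $Z_{r-2}$, with $q=2$. Consider a walk that starts at an ordering of an $(r-2)$-clique $S$ and writes $v$ and $v'$ in two different positions. Mark it if $S+v$ and $S+v'$ are $(r-1)$-cliques of different colours.

If $S$ is not pure, then at least two colours occur among the cliques $S+v$. Each of them occurs more than $2\gamma n/3$ times, since $S+w$ has the colour of $S+v$ for all $w\in N(S+v)$. So we may take $a=\gamma^2/2$.

Now run a walk from an arbitrary tuple and condition on the two vertices that it writes. Its reverse can be marked only if these vertices and the tuple form an $r$-set $Q$, and the two overwritten entries form a pair counted in Step~1. So we may take $b=6pr/(r-2)^2\le7\beta$. We conclude that $\|Z_{r-2}\|_{3\eta}\le20\beta/\gamma^2$.

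Appending an independent uniform entry keeps a distribution $3\eta$-slow. For $t\le r-3$, it takes a point of $Z_t$ into $Z_{t+1}$ with probability more than $\zeta$. Thus $\|Z_t\|_{3\eta}\le\|Z_{t+1}\|_{3\eta}/\zeta$. As $\beta\ll1/h$, we obtain
\begin{equation}\label{eq:impure}
\sum_{t=m-1}^{r-2}\|Z_t\|_{3\eta}\le\sigma/6 .
\end{equation}

\medskip\noindent\emph{Step 3: Non-cliques are sparse.}
Let $Z'\subseteq V^m$ be the set of proper tuples that are not cliques. Mark a step between proper tuples if it decreases the number of non-edges spanned by the tuple. By \eqref{eq:decay}, a step writes a vertex that forms a non-edge with $k-1$ of the other entries with probability at most $b=(1-\gamma/2)^h$. A step from $Z'$ overwrites a vertex of a given non-edge with probability at least $\gamma$. Lemma~\ref{lem:drift} with $q=1$ and $a=0.9\gamma$ gives
\begin{equation}\label{eq:nonclique}
\|Z'\|_{3\eta}\le2b/\gamma\le\sigma/6 .
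\end{equation}

\medskip\noindent\emph{Step 4: The giant colour.}
For $x\in V^m$, let $f(x)$ be the colour of $x$ if $x$ is an ordered pure clique, and let $f(x)=*$ otherwise. Let $x_{-i}$ be $x$ with its $i$th entry deleted. If $x\in\partial_{i,v}f$, then by Lemma~\ref{lem:pure} one of $x$ and $x^{i,v}$ lies in $Z_m\cup Z'$, or $x_{-i}\in Z_{m-1}$.

Suppose that $x$ has a $2\eta$-slow distribution. Summing the defining inequality over the $i$th entry shows that the distribution of $x_{-i}$ is $\frac m{m-1}2\eta$-slow. Hence that of $x^{i,v}$ is $(2\eta+1/m)$-slow. Both are $3\eta$-slow, so \eqref{eq:impure} and \eqref{eq:nonclique} give $\|\partial_{i,v}f\|_{2\eta}\le\sigma$. By Lemma~\ref{lem:iso} there is a value $F$ with
\begin{equation}\label{eq:giant}
\|\{x\text{ proper}:f(x)\ne F\}\|_\eta\le\eta/10 .
\end{equation}
The uniform distribution is slow, so \eqref{eq:impure} and \eqref{eq:nonclique} show that $F\ne*$. Thus $F$ is a colour.

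An ordered $r$-clique has colour $F$ if its first $m$ entries have colour $F$ and all longer initial segments are pure. By \eqref{eq:impure} and \eqref{eq:giant}, a uniformly random element of $V^r$ is a clique of another colour with probability at most $\eta\le\rho/3$. This proves (G1). It also shows that a random element of $V^r$ is a clique of colour $F$ with probability at least $2\rho/3$.

\medskip\noindent\emph{Step 5: The fractional matching.}
We verify \eqref{eq:farkas}. Given $z\colon V\to\mathbb R$, let $Y$ consist of $\ell=\lfloor\eta m\rfloor$ vertices with the smallest values. Adding a constant to $z$, we may assume that $z\le0$ on $Y$ and $z\ge0$ outside $Y$. Let $z_+=\max\{z,0\}$ and $\lambda=z_+(V)/n$.

Let $x\in V^m$ have the vertices of $Y$ as its first $\ell$ entries, and independent uniform entries elsewhere. This distribution is $\eta$-slow. By Markov's inequality, $\sum_iz_+(x_i)\le(m-\ell/2)\lambda$ with probability at least $\ell/(2m)\ge\eta/3$. Together with \eqref{eq:giant}, this yields a pure $m$-clique $T\supseteq Y$ of colour $F$ with $z_+(T)\le(m-\ell/2)\lambda$.

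Among any $\zeta n$ vertices there is one with $z_+\le\lambda/\zeta$. So we can extend $T$ through pure cliques to some $K\in F$ with
\[
z_+(K)\le(m-\ell/2+h/\zeta)\lambda\le r\lambda .
\]
As $z(Y)\le0$, we get $z(K)=z(Y)+z_+(K)\le\frac rnz(Y)+r\lambda=\frac rnz(V)$. This proves (G2).

\medskip\noindent\emph{Step 6: Flexibility.}
Suppose that $F$ is not flexible, and let $K\in F$. If $x,y\in K$ are not exchangeable, then $N(K-x)\cap N(K-y)=\emptyset$ by Lemma~\ref{lem:flex}(i). By Lemma~\ref{lem:count}, some class of exchangeable vertices therefore has size less than $p$. Pick $x$ in this class and any $u\in N(K-x)\setminus\{x\}$. If $K-y+u$ is a clique for some $y\in K$, then $y$ is in the class of $x$. So at most $p$ of the $r$-subsets of $K+u$ are cliques.

Consider a uniformly random element of $V^{r+1}$, and the event that it is proper, that its first $r$ entries form a clique, and that at most $p$ of its $r$-subsets are cliques. We have just seen that this event has probability at least $(2\rho/3)(\gamma/2)$. By symmetry among the $r+1$ positions, its probability is at most $p/(r+1)\le2\beta$. This contradicts $\beta\ll\gamma$. Hence $F$ is flexible, and (G3) holds.
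\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa_j$ be the infimum of those $\kappa\ge0$ for which $D_1+\kappa D_2$ is admissible for $(k+j-1,k)$ for every $k\ge3$. Because of the error term $\alpha$, the infimum is attained. By Corollary~\ref{cor:good}, it remains to show that $\kappa_j<1$ and $\kappa_j\to0$.

Fix $j\ge2$, and let $\beta$ be given by Proposition~\ref{prop:giant} for $\gamma=1/2$. Put $M=D_1+(1-\beta/j)D_2$. If $k$ is large, then $k\ge r/2$ and $D_2/D_1\ge1-\beta/j$, so by \eqref{eq:Phi},
\[
M/D_1\ge1+(1-\beta/j)^2>2-2\beta/j\ge\max\{3/2,\ \Phi(\lceil\beta r\rceil)\}.
\]
Thus $M$ is admissible for all large $k$. Proposition~\ref{prop:all} covers the finitely many other values of $k$, and so $\kappa_j<1$.

Now fix $\kappa\in(0,1)$, put $\gamma=\kappa/200$, and let $\beta$ be given by Proposition~\ref{prop:giant} for this $\gamma$. Let $j$ be large in terms of $\beta$ and $\gamma$, and let $k\ge3$ be arbitrary. If $r\ge100k$, then $D_1$ is admissible by Proposition~\ref{prop:swap}. Otherwise $k\ge\gamma r$ and $D_2\ge D_1/200$, so $D_1+\kappa D_2\ge(1+\gamma)D_1$. By \eqref{eq:Phi} we have $\Phi(\lceil\beta r\rceil)\le1+(2\beta j)^{-1/2}<1+\gamma$. As $r\ge j$ is large, Proposition~\ref{prop:giant} shows that $D_1+\kappa D_2$ is admissible. Hence $\kappa_j\le\kappa$ for all large $j$.
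\end{proof}

To pass from cycles to paths we use the absorbing method of~\cite{RRS}, arranged as in Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO}. We need the following form of a theorem of Erd\H os~\cite{Erd}, with supersaturation~\cite{ES}. For fixed $q$, $t$ and $c>0$, every $\mathcal F\subseteq V^q$ with $|\mathcal F|\ge cn^q$ contains $\Omega(n^{qt})$ products $X_1\times\dots\times X_q$ of pairwise disjoint $t$-sets. We call these products \emph{boxes}.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The first assertion follows from Proposition~\ref{prop:swap} and Corollary~\ref{cor:good}. In the rest of the proof, a \emph{path} is a tight walk in $K_r(H)$ without repeated vertices. Let $\mathbf a$ and $\mathbf b$ be disjoint ordered $(r-1)$-cliques.

\medskip\noindent\emph{Step 1: Short connections.}
We show that $\mathbf a$ and $\mathbf b$ are joined by a path whose length is bounded in terms of $r$ and $\alpha$. Let $s$ be a large constant, and let $X$ be a random $s$-tuple of distinct vertices outside $\mathbf a\cup\mathbf b$. By Hoeffding's inequality, with probability at least $1/2$, every $(k-1)$-subset of $X\cup\mathbf a\cup\mathbf b$ has at least $(1-1/D_1+\alpha/2)s$ neighbours in $X$.

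In that case, greedily extend $\mathbf a$ forwards and $\mathbf b$ backwards by $r$ vertices of $X$ each. By Proposition~\ref{prop:swap} and Lemma~\ref{lem:flex}(iii), the two new ordered cliques are linked by moves in $H[X]$. This gives a tight walk from $\mathbf a$ to $\mathbf b$ with at most $rs^r$ inner vertices, all in $X$.

Record this walk as a sequence of indices in $[s]$. Some sequence occurs for $\Omega(n^s)$ tuples $X$, and these tuples contain a box with parts of size $rs^r$. Using a fresh vertex of the appropriate part for each inner vertex turns the walk into a path.

\medskip\noindent\emph{Step 2: Absorbers.}
Let $v\in V$. Applying Proposition~\ref{prop:swap} to $v$ together with a random $s$-set shows that $\Omega(n^r)$ tuples in $V^r$ form an $(r+1)$-clique with $v$. These tuples contain $\Omega(n^{2r})$ boxes with parts $\{x_i,x_i'\}$. Each box gives a path $x_1\dotsm x_rx_1'\dotsm x_r'$ that remains a path when $v$ is inserted in the middle. We say that such a path \emph{absorbs} $v$.

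Let $\nu>0$ be small in terms of all previous constants. Select each path on $2r$ vertices independently with probability $\nu n^{1-2r}$. By the inequalities of Chernoff and Markov, there is an outcome in which at most $2\nu n$ paths are selected, each vertex is absorbed by $\Omega(\nu n)$ of them, and only $O(\nu^2n)$ of them meet $\mathbf a\cup\mathbf b$ or another selected path. Here the implied constants do not depend on $\nu$. Discarding the last kind leaves a family $\mathcal A$ of disjoint paths such that each vertex is absorbed by at least $\nu^2n$ members of $\mathcal A$.

\medskip\noindent\emph{Step 3: Building the path.}
Apply Step~1 repeatedly, with $\alpha/4$ in place of $\alpha$ and with the other used or reserved vertices deleted. We obtain a path $P$ on at most $\alpha n/10$ vertices that starts with $\mathbf a$, avoids $\mathbf b$, and contains every member of $\mathcal A$ as a subpath.

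Choose a random set $W$ of $\lfloor\nu^2n\rfloor$ vertices outside $V(P)\cup\mathbf b$. With high probability, every $(k-1)$-set has at least $(1-1/D_1+\alpha/2)|W|$ neighbours in $W$; fix such a set $W$. By the first assertion, the vertices outside $V(P)\cup\mathbf b\cup W$ can be ordered to form a path $P'$. Using Step~1 twice, with inner vertices in $W$, join the end of $P$ to the start of $P'$, and the end of $P'$ to $\mathbf b$. Finally, insert the unused vertices of $W$ into distinct members of $\mathcal A$ that absorb them. The result is a spanning path from $\mathbf a$ to $\mathbf b$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BLM} D.~Bandyopadhyay, A.~Lo and R.~Mycroft, \emph{Towards P\'osa's conjecture for $3$-graphs}, arXiv:2603.28202.

\bibitem{BR} W.~Bedenknecht and C.~Reiher, \emph{Squares of Hamiltonian cycles in $3$-uniform hypergraphs}, Random Structures Algorithms 56 (2020), 339--372.

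\bibitem{DHLP} M.~Delcourt, C.~Henderson, T.~Lesgourgues and L.~Postle, \emph{Hypergraph Hajnal--Szemer\'edi}, arXiv:2611.26513.

\bibitem{Erd} P.~Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964), 183--190.

\bibitem{ES} P.~Erd\H os and M.~Simonovits, \emph{Supersaturated graphs and hypergraphs}, Combinatorica 3 (1983), 181--192.

\bibitem{Gacs} P.~G\'acs, \emph{Reliable cellular automata with self-organization}, J. Stat. Phys. 103 (2001), 45--267.

\bibitem{GGJKO} S.~Glock, S.~Gould, F.~Joos, D.~K\"uhn and D.~Osthus, \emph{Counting Hamilton cycles in Dirac hypergraphs}, arXiv:1911.08887.

\bibitem{IMR} R.~Impagliazzo, C.~Moore and A.~Russell, \emph{An entropic proof of Chang's inequality}, SIAM J. Discrete Math. 28 (2014), 173--176.

\bibitem{Ind} \emph{Independent sets in hypergraphs with forbidden intersections and degree bounds}, arXiv:2612.37665, Corollary 18.5.

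\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Proof of the Seymour conjecture for large graphs}, Ann. Comb. 2 (1998), 43--60.

\bibitem{LS} R.~Lang and N.~Sanhueza-Matamala, \emph{A hypergraph bandwidth theorem}, arXiv:2412.14891.

\bibitem{LM} A.~Lo and K.~Markstr\"om, \emph{$F$-factors in hypergraphs via absorption}, Graphs Combin. 31 (2015), 679--712.

\bibitem{LZ} A.~Lo and Y.~Zhao, \emph{Codegree Tur\'an density of complete $r$-uniform hypergraphs}, SIAM J. Discrete Math. 32 (2018), 1154--1158.

\bibitem{PSS} M.~Pavez-Sign\'e, N.~Sanhueza-Matamala and M.~Stein, \emph{Towards a hypergraph version of the P\'osa--Seymour conjecture}, Advances in Combinatorics 2023:3.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{An approximate Dirac-type theorem for $k$-uniform hypergraphs}, Combinatorica 28 (2008), 229--260.

\bibitem{San} M.~Sankar, \emph{The Tur\'an density of $4$-uniform tight cycles}, preprint, 2024.

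\end{thebibliography}

\end{document}
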